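\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Eend}{{\mathcal E}nd}
\newcommand{\Hhom}{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Der}{Der}
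\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ob}{ob}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Algebroid thickenings for moduli spaces of simple sheaves, complexes and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer and Polishchuk attached an NC-smooth algebroid to the base of an unobstructed miniversal family of vector bundles.
We show that every moduli space of simple sheaves, complexes or modules, possibly singular and not fine, has a canonical
algebroid thickening carrying a universal family. It is NC-smooth exactly when noncommutative deformations are unobstructed,
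and on a smooth connected moduli space this can be tested at one point. Some condition on obstructions is needed:
quadrics of dimension at least five are bases of miniversal families of bundles and have no NC-smooth algebroid thickening.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about noncommutative structures on moduli spaces. In Kapranov's theory \cite{Kap}, an {\it NC-thickening} of
a scheme $X$ is a sheaf of algebras with abelianization $\OO_X$, obtained locally by localizing an algebra that is complete in
the commutator topology. Since sheaves can be deformed over noncommutative rings, one expects their moduli spaces to have
natural thickenings. The difficulty lies in gluing the local ones, and it leads to the following weaker notion.

\begin{defi}
An {\it algebroid thickening} of $X$ is a $\C$-algebroid on $X$ (that is, a locally nonempty stack of $\C$-linear categories
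whose objects are locally isomorphic, see \cite{Kont}, \cite[Sec.\ 2.1]{KS}) in which the endomorphism sheaves of objects are
NC-thickenings. It is {\it NC-smooth} if these thickenings are. We use the Zariski topology, unless we speak of an
{\it \'etale} algebroid thickening.
\end{defi}

Let $B$ be a smooth variety, $Z$ a projective variety and $E$ a vector bundle on $B\times Z$.
Put $\HH^i=R^i\rho_*\Eend(E)$, where $\rho$ is the projection to $B$. Dyer and Polishchuk \cite[Thm.\ A]{DP} proved that $B$ has
an NC-smooth algebroid thickening if the family is {\it excellent}, which means that
\begin{enumerate}
\item[(a)] $\OO_B\to\HH^0$ is an isomorphism;
\item[(b)] the Kodaira--Spencer map $T_B\to\HH^1$ is an isomorphism;
\item[(c)] $\HH^2=0$;
\item[(d)] $\HH^i$ is locally free for $i\ge3$.
\end{enumerate}
Their Theorem B is the counterpart for quivers without relations. In the presence of obstructions, Toda \cite[Thm.\ 1.2]{Toda}
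constructed local thickenings of fine moduli spaces of stable sheaves. They are isomorphic on double overlaps, but nothing
is asserted on triple overlaps. Two questions are left open in \cite{DP}: whether the algebroid carries a universal family,
and whether Toda's thickenings form an algebroid.

We answer both questions affirmatively, in each of the following settings.
\begin{enumerate}
\item[(S)] The objects are those of $D^b(\operatorname{Coh}Z)$, for an arbitrary projective scheme $Z$.
Families are relatively perfect complexes.
\item[(M)] The objects are finite-dimensional modules over a finitely presented algebra $R$, for instance
representations of a quiver with relations. Families are vector bundles with an action of $R$.
\end{enumerate}
We call an object $F$ {\it simple} if $\End(F)=\C$ and $\Ext^{<0}(F,F)=0$. The stack $\MM$ of simple objects is a $\G_m$-gerbe
over an algebraic space $M$, locally of finite type. In case (S) this is \cite[Thm.\ 4.2.1, Cor.\ 4.3.3]{Lieb}. In case (M),
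$M$ is obtained by dividing open subschemes of the representation schemes of $R$ by the free actions of $\operatorname{PGL}_n$.

\medskip

\noindent
{\bf Theorem A} [see Thm.\ \ref{main-thm}+Thm.\ \ref{zar-thm}]. {\it
(i) The space $M$ has a canonical \'etale algebroid thickening $\cA$, and the tautological twisted family on $M$ extends to a
family $\EE$ over $\cA$.

\noindent
(ii) The family $\EE$ is universal. Namely, let $U\to M$ be an \'etale map from an affine scheme, induced by a family $E^{ab}$,
and let $(A,E)$ be the corresponding local model of $(\cA,\EE)$. Let $\La$ be an NC-nilpotent algebra and
$f_0:\OO(U)\to\La^{ab}$ a homomorphism. Then every family over $\La$ extending $f_0^*E^{ab}$ is isomorphic to $f^*E$ for some
lifting $f:A\to\La$ of $f_0$, and for any two liftings $f,g$ one has
$$\Hom(f^*E,g^*E)=\{u\in\La \mid uf(a)=g(a)u \text{ for all } a\in A\}.$$

\noindent
(iii) Let $B$ be a scheme \'etale over $M$ on which the class of the gerbe $\MM$ is torsion. This holds if $B$ is smooth, or
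parametrizes sheaves or modules. Then $B$ has an algebroid thickening in the Zariski topology, whose algebras are \'etale
locally those of $\cA$.}

\medskip

Concretely, over the members of a covering of $M$ we obtain thickenings $A_i$ with families $E_i$, and over the overlaps
isomorphisms $g_{ij}:A_j\to A_i$ with $g_{ij}$-semilinear isomorphisms $\phi_{ij}:E_j\to E_i$. There are unique units $u_{ijk}$
of $A_i$ such that
$$g_{ij}g_{jk}=\Ad(u_{ijk})g_{ik},\qquad \phi_{ij}\phi_{jk}=\phi_{ik}\cdot u_{ijk}^{-1},$$
and they satisfy $u_{ijk}u_{ikl}=g_{ij}(u_{jkl})u_{ijl}$.

Next we determine when the thickening is NC-smooth. Call an object {\it NC-unobstructed} if its deformations lift along all
surjections of finite-dimensional local associative algebras. The vanishing of $\Ext^2(F,F)$ is sufficient for this.
For a family of either kind, $\HH^i$ will denote its $i$th relative self-Ext sheaf on the base.

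\medskip

\noindent
{\bf Theorem B} [see Thm.\ \ref{smooth-thm}+Thm.\ \ref{crit-thm}]. {\it
(i) Suppose that a family over a smooth connected variety $B$ satisfies $\HH^{<0}=0$, {\rm (a)}, {\rm (b)} and
\begin{enumerate}
\item[(c1)] $\HH^2$ is torsion free;
\item[(c2)] at least one member of the family is NC-unobstructed.
\end{enumerate}
Then $B$ has an NC-smooth algebroid thickening to which the family extends.

\noindent
(ii) For a nonempty connected open subspace $M^0\sub M$ the following are equivalent:
$\cA$ is NC-smooth over $M^0$; all objects in $M^0$ are NC-unobstructed; $M^0$ is smooth and contains an NC-unobstructed object.}

\medskip

Condition (c) implies (c1) and, by generic base change, (c2). So part (i) contains both main theorems of \cite{DP} and shows that
(d), which was added there to Kapranov's original assumptions, can be omitted from their Theorem A.
Combining part (ii) with Theorem A(iii), we get an NC-smooth algebroid thickening of every open subscheme of $M$ whose objects
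have $\Ext^2=0$. Examples are the moduli spaces of stable bundles of any rank and degree on a smooth projective curve,
of stable quiver representations of any dimension vector, and of stable sheaves with positive-dimensional support on an
anticanonically polarized del Pezzo surface, as well as the Hilbert schemes of points on surfaces with $p_g=q=0$.

One might hope that (a) and (b) alone give {\it some} NC-smooth algebroid thickening, perhaps unrelated to $\cA$.
This is false, and neither (c1) nor (c2) can be dropped.

\medskip

\noindent
{\bf Theorem C} [see Thm.\ \ref{quadric-thm}+Prop.\ \ref{families-prop}]. {\it
A smooth projective quadric of dimension $n\ge5$ has no NC-smooth algebroid thickening. It is the base of two families of
vector bundles on smooth projective varieties satisfying {\rm (a)}, {\rm (b)} and {\rm (d)}, of which the first satisfies
{\rm (c1)} and the second {\rm (c2)}.}

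\medskip

We do not classify the smooth varieties having an NC-smooth algebroid thickening.

The gluing in \cite{DP} uses the triviality of the center of an NC-smooth algebra, which fails for obstructed problems.
We glue the pairs $(A,E)$ rather than the algebras $A$: the automorphism group of such a pair is $A^*$, whatever the center is.
The computation of this group extends the argument of \cite[Lem.\ 2.2.2, 2.2.3]{DP}. The pairs themselves refine Toda's
NC hulls, but we obtain them from a representability theorem for functors on modules, so that no embedding into a smooth
quiver moduli space is needed. The obstruction behind Theorem C is an algebroid version of \cite[Thm.\ (4.5.3)]{Kap}.
A different approach to noncommutative moduli, through derived prestacks, is developed by Pridham \cite{Prid}.

Section \ref{fam-sec} sets up \'etale localization and deformation theory over NC-nilpotent algebras.
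Theorem A is proved in Section \ref{constr-sec}, and Theorems B and C in Section \ref{smooth-sec}.

\medskip

\noindent
{\it Conventions}. Algebras are associative unital $\C$-algebras, and families are right modules.
Base schemes are of finite type over $\C$, while test algebras $\La$ are arbitrary. A {\it central extension} is a surjection of
algebras whose kernel is central and has square zero. We write $\Ad(u)(a)=uau^{-1}$.

\section{Families over NC-nilpotent algebras}\label{fam-sec}

\subsection{The commutator filtration and \'etale localization}\label{filt-sec}

We recall some facts from \cite[Sec.\ 2.1]{PT}. For $n\ge1$, the ideal $\I_n\La$ of an algebra $\La$ is spanned by the products
that contain iterated commutators, each of length $\ge2$, of total length $\ge n$. We put $\I_0\La=\La$ and
$\gr^n\La=\I_n\La/\I_{n+1}\La$. Thus $\gr^0\La=\La/\I_2\La=\La^{ab}$ and $[\La,\I_n\La]\sub\I_{n+1}\La$.
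The algebra is {\it NC-nilpotent} if $\I_n\La=0$ for some $n$. We identify an {\it NC-complete} algebra $A$ with the tower of
its quotients $A^{(n)}=A/\I_{n+1}A$, $n\ge1$.

The $\La^{ab}$-algebra $\gr\La$ is generated by the classes of the commutators $[a_1,[a_2,\ldots,a_k]]$ in $\gr^k\La$, and
such a class depends only on the differentials $da_i\in\Om^1_{\La^{ab}}$, multilinearly. Hence the modules $\gr^n\La$ are
finitely generated if the algebra $\La^{ab}$ is. Also, an endomorphism of $\La$ that is the identity on $\La^{ab}$ is the
identity on $\gr\La$; it is therefore invertible if $\La$ is NC-complete.

An NC-complete algebra $P$ is {\it NC-smooth} if homomorphisms from $P$ lift along central extensions of NC-nilpotent algebras.
Every smooth affine variety has an NC-smooth thickening \cite[Thm.\ (1.6.1)]{Kap}. If $P^{ab}$ is smooth, then $P$ is NC-smooth
if and only if the natural surjection $U({\mathcal L}ie_{\ge2}\,\Om^1_{P^{ab}})\to\gr P$ is bijective \cite[Cor.\ 2.3.15]{PT}.
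In this case all $\gr^nP$ are projective.

In the next two lemmas $\La$ is NC-nilpotent and $O=\La^{ab}$ is finitely generated.

\begin{lem}\label{AR-lem}
For a maximal ideal $\fm\sub O$ and integers $n\ge2$, $k\ge1$, there is a finite-dimensional local quotient $S$ of $\La$,
supported at $\fm$, with $\I_{n+1}S=0$ and $\I_nS=\gr^n\La/\fm^k\gr^n\La$.
\end{lem}

\begin{proof}
We may assume $\I_{n+1}\La=0$. The ring $\La$ is noetherian, being filtered by finitely generated $O$-modules.
The preimage $\wt\fm\sub\La$ of $\fm$ is polycentral, i.e., it is generated by a sequence of elements each of which is central
modulo the preceding ones: lift generators of $\gr^n\La,\ldots,\gr^2\La,\fm$ in this order. Polycentral ideals of noetherian
rings have the Artin--Rees property \cite[Sec.\ 4.2]{MR}, so $\I_n\La\cap\wt\fm^l\sub(\I_n\La)\wt\fm^k$ for some $l$.
Take $S=\La/(\wt\fm^l+(\I_n\La)\wt\fm^k)$.
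\end{proof}

\'Etale maps of NC-nilpotent algebras were studied in \cite{Cor}. We prove what we need about them.

\begin{lem}\label{etale-lem}
For every \'etale homomorphism $O\to O'$ there is an NC-nilpotent algebra $\La'$ with a homomorphism $\La\to\La'$ such that
$\gr\La'=\gr\La\ot_OO'$ and, for all NC-nilpotent $S$,
$$\Hom(\La',S)=\Hom(\La,S)\times_{\Hom(O,S^{ab})}\Hom(O',S^{ab}).$$
\end{lem}

\begin{proof}
Write $O'=O[x_1,\ldots,x_r]/(p_1,\ldots,p_r)$ with invertible Jacobian. Let $\La''$ be the quotient of the free product
$\La*\C\langle x_1,\ldots,x_r\rangle$ by liftings of the $p_i$. Adding elements of a central square zero ideal to the $x_j$
changes the values of these liftings through the Jacobian matrix. So solutions of our equations lift uniquely along central
extensions, and $\La''$ has the stated mapping property. Since $\Om^1_{O'}=\Om^1_O\ot O'$, the map
$\gr\La\ot O'\to\gr\La''$ is surjective. Thus $\I_n\La''$ does not depend on $n\gg0$, and the quotient $\La'$ by this ideal is
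NC-nilpotent and has the same mapping property.

Let $y\in\gr^n\La\ot O'$ be nonzero, $n\ge2$. There are a maximal ideal $\fm'\sub O'$, lying over some $\fm\sub O$, and an
integer $k$ such that $y$ has nonzero image in $\gr^n\La\ot O'/\fm'^k=\gr^n\La/\fm^k\gr^n\La$. Take $S$ from Lemma \ref{AR-lem}.
The point $\fm'$ determines an extension of $O\to S^{ab}$ to $O'$, hence an extension of $\La\to S$ to $\La'$.
The composition $\gr^n\La\ot O'\to\gr^n\La'\to\gr^nS$ is $O'$-linear, so it is the reduction modulo $\fm'^k$.
Hence $y$ is nonzero in $\gr^n\La'$.
\end{proof}

The presheaf $\Spec O'\mapsto\La'$ on the affine \'etale site of $\Spec O$ has a finite filtration with coherent quotients.
These have no higher \v Cech cohomology, so it is a sheaf. Over Zariski open sets it is Kapranov's structure sheaf, since Ore
localizations have the same mapping property. For an NC-complete algebra we take the limit of these sheaves, and we denote
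it by the same letter as the algebra. These are the local models of \'etale algebroid thickenings.
By the criterion recalled above, NC-smoothness is an \'etale local property.

\subsection{Deformations of complexes of free modules}\label{def-sec}

We first reduce both settings to modules over an algebra. In case (S) choose a finite affine covering of $Z$, let $Z_J$ be the
intersections of its members, and let $R=\bigoplus_{J\sub J'}\OO(Z_{J'})$ be the incidence algebra. An $R$-module is a diagram
of $\OO(Z_J)$-modules $F_J$ with restriction maps. By \v Cech descent, for commutative $\La$ the category
$D^-_{qc}(\Spec\La\times Z)$ is the full subcategory of $D^-(R\ot\La)$ where all the maps $F_J\ot_{\OO(Z_J)}\OO(Z_{J'})\to F_{J'}$
are quasi-isomorphisms.

In both cases, for any algebra $\La$ let $\DD(\La)\simeq D^-(R\ot\La)$ be the homotopy category of bounded above complexes of
free $R\ot\La$-modules. We write their differentials and morphisms as column-finite matrices. The base change $f^*F$ along
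a homomorphism $f$ is obtained by applying $f$ to the entries. For an ideal $N$, we write $F/N$ for the base change to $\La/N$.
A {\it family} over an NC-nilpotent algebra $\La$ is an object $F\in\DD(\La)$ such that $F^{ab}=F/\I_2\La$ is a family in the
usual sense. A family over an NC-complete algebra $A$ is a tower of complexes $E^{(n)}$ over $A^{(n)}$, each reducing to the
preceding one. Morphisms of towers are compatible sequences of morphisms in the categories $\DD(A^{(n)})$.

If $N$ is nilpotent and $L$ is a left $\La$-module, then $F\ot_\La L$ has a finite filtration with the quotients
$(F/N)\ot(N^kL/N^{k+1}L)$. Hence acyclicity, quasi-coherence, and the property of being a single $\La$-flat module all pass from
$F/N$ to $F$. In particular, if $F^{ab}$ is a flat family of sheaves, of vector bundles or of modules, then $F$ is such a family
in the sense of \cite{Kap}, \cite{Toda}, \cite{DP}. For commutative $\La$, relative perfectness passes from $F/N$ to $F$ as well
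(see \cite[Sec.\ 3]{Lieb}).

Let $\La'\to\La$ be a central extension with kernel $I$. For complexes $F',G'$ over $\La'$ with reductions $F,G$, there is
an exact sequence of complexes
\begin{equation}\label{hom-seq}
0\to\Hom^\bullet(F,G\ot I)\to\Hom^\bullet(F',G')\to\Hom^\bullet(F,G)\to0.
\end{equation}
Its connecting map sends a morphism $\phi$ to $\partial\phi=[d_{G'}\phi'-\phi'd_{F'}]$, where $\phi'$ is any lifting of the
matrix $\phi$. A morphism lifting an isomorphism is an isomorphism, as its cone is acyclic.

For $F\in\DD(\La)$, lift the differential to a matrix $d'$ over $\La'$. The class
$$o(F)=[d'^2]\in H^2\Hom^\bullet(F,F\ot I)$$
vanishes if and only if the complex $F$ lifts to $\La'$, and it is compatible with morphisms of central extensions.
For a morphism $\phi:F\to G$, the coboundary of $d'_G\phi'-\phi'd'_F$ is $d'^2_G\phi-\phi d'^2_F$.
Hence the vanishing of $o(F)$ depends only on the isomorphism class of $F$ in $\DD(\La)$.

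Now fix a finitely generated commutative algebra $O$ and a family $E^{ab}$ over it, with differential $d$.
For an $O$-module $I$ put
$$H^i(I)=H^i\Hom^\bullet(E^{ab},E^{ab}\ot_OI).$$
These functors have long exact sequences. There are natural maps $I\to H^0(I)$ and
$$KS:\Der(O,I)\to H^1(I),\qquad D\mapsto[D(d)].$$
The second is the Kodaira--Spencer map, and $H^i(O)$ is the module of sections of $\HH^i$.

\begin{lem}\label{K-lem}
There is a bounded complex $K$ of finitely generated projective $O$-modules with $H^i(I)\simeq H^i(K\ot I)$ for $i\le2$,
functorially in $I$. In particular, these functors commute with products and with tensoring by flat modules.
\end{lem}

\begin{proof}
In case (S), represent $E^{ab}$ by a bounded complex $G$ of $O$-flat coherent sheaves. Let $V$ be a sufficiently long stupid
truncation of a resolution of $G$ by vector bundles. Then the perfect complex $R\Gamma(V^\vee\ot G)$ will do.

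In case (M), $H^i(I)$ is the Hochschild cohomology $HH^i(R,\End_O(E^{ab})\ot I)$, where $E^{ab}$ is viewed as a projective
$O$-module. Compute it with a free bimodule resolution of $R$ whose terms in degrees $0,1,2$ have finite rank. This gives
$K^0,K^1,K^2$. The $2$-cocycles are cut out by a set of linear forms on $K^2$, and finitely many of them suffice, since $O$ is
noetherian. These define $K^2\to K^3$.
\end{proof}

\subsection{Morphisms of families and intertwiners}

We keep $O$ and $E^{ab}$ fixed.

\begin{defi}
An $O$-module $I$ is {\it good} if $H^{<0}(I)=0$ and the maps $I\to H^0(I)$ and $KS:\Der(O,I)\to H^1(I)$ are bijective.

A {\it test triple} $(\La,N,f_0)$ consists of an NC-nilpotent algebra $\La$, a nilpotent ideal $N\supset\I_2\La$ and a
homomorphism $f_0:O\to\La/N$. It is {\it good} if there is a chain of ideals
$$\La=N_0\supset N_1=N\supset\ldots\supset N_l=0,\qquad [\La,N_k]+NN_k\sub N_{k+1},$$
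such that all the $O$-modules $N_k/N_{k+1}$ are good.
\end{defi}

For example, $(\La,\I_2\La,f_0)$ is good if all $\gr^n\La$ are good. If every $O$-module is good, then so is every test
triple: use the ideals $N^j\I_n\La+\I_{n+1}\La$.

In the next two statements, $A$ is any NC-complete algebra with $A^{ab}=O$, and $E$ is any family over $A$ reducing to $E^{ab}$.
We still denote its differential by $d$. Note that derivations from $A$ to an $O$-module factor through $O$.

\begin{lem}\label{step-lem}
Let $\La'\to\La$ be a central extension of NC-nilpotent algebras with kernel $I$. Let $f':A\to\La'$ be a homomorphism with
reduction $f$, such that $I$ is a good $O$-module. Then for every $F\in\DD(\La')$ and every isomorphism $\phi:f^*E\to F/I$
there is $D\in\Der(O,I)$ such that $\phi$ lifts to an isomorphism $(f'+D)^*E\to F$.
\end{lem}

\begin{proof}
The obstruction $\partial\phi=[d_F\phi'-\phi'f'(d)]$ lies in a group which $\phi$ identifies with $H^1(I)$.
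Replacing $f'$ by the homomorphism $f'+D$ subtracts $KS(D)$ from it, and $KS$ is surjective.
\end{proof}

For $f,g:A\to\La$ put $\Int(f,g)=\{u\in\La\mid uf(a)=g(a)u\text{ for all }a\in A\}$.
For such $u$, the scalar matrix $u$ is a morphism $f^*E\to g^*E$.

\begin{prop}\label{int-prop}
If $(\La,N,f_0)$ is good and $f,g:A\to\La$ lift $f_0$, then the map $\Int(f,g)\to\Hom(f^*E,g^*E)$ is bijective.
\end{prop}

\begin{proof}
The complex $\Hom^\bullet(f^*E,g^*E)$ is filtered by complexes with cohomology $H^i(N_k/N_{k+1})$. So it has no cohomology
in negative degrees, and the same holds over each $\La/N_k$.

We use induction on the length $l$ of the chain. For $l=1$ we have $f=g$, and the claim is that $\La=H^0(\La)$.
For $l>1$ put $I=N_{l-1}$ and let $\ov f,\ov g$ be the reductions modulo $I$. For $u\in\Int(\ov f,\ov g)$ with a lifting
$u'\in\La$, set
$$\Delta(u)(a)=g(a)u'-u'f(a)\in I.$$
Since $I$ is central and $NI=0$, this does not depend on $u'$, and $I\sub\Int(f,g)$. The identity
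$\Delta(u)(ab)=g(a)\Delta(u)(b)+\Delta(u)(a)f(b)$ shows that $\Delta(u)$ is a derivation. We obtain a diagram
$$\begin{CD}
0@>>>I@>>>\Int(f,g)@>>>\Int(\ov f,\ov g)@>{\Delta}>>\Der(O,I)\\
@.@VVV@VVV@VVV@VV{KS}V\\
0@>>>H^0(I)@>>>\Hom(f^*E,g^*E)@>>>\Hom(\ov f^*E,\ov g^*E)@>{\partial}>>H^1(I)
\end{CD}$$
with exact rows, the lower one coming from \eqref{hom-seq}. It commutes because $\partial u=[g(d)u'-u'f(d)]=KS(\Delta(u))$.
The five lemma finishes the proof.
\end{proof}

\section{Construction of the algebroid}\label{constr-sec}

\subsection{Charts}

\begin{defi}
A {\it chart} for a family $E^{ab}$ over $U=\Spec O$ is a pair $\si=(A,E)$, where $A$ is NC-complete with $A^{ab}=O$ and $E$ is
a family over $A$ reducing to $E^{ab}$, such that all $\gr^nA$ are good and the following holds.
\begin{enumerate}
\item[(L)] For every good triple $(\La,N,f_0)$, every $F\in\DD(\La)$ and every isomorphism $\phi_0:f_0^*E^{ab}\to F/N$, the pair
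$(f_0,\phi_0)$ lifts to a homomorphism $f:A\to\La$ and an isomorphism $\phi:f^*E\to F$.
\end{enumerate}
An {\it isomorphism} $(A,E)\to(A',E')$ of charts over $U$ is a pair $(g,\phi)$, where $g:A\to A'$ is an isomorphism inducing
$\id_O$ and $\phi:g^*E\to E'$ is an isomorphism. We view $\phi$ as a $g$-semilinear map $E\to E'$.
\end{defi}

\begin{lem}\label{chart-lem}
Let $\si=(A,E)$ be a chart over $U$.

\noindent
(i) In {\rm (L)}, any lifting of $(f_0,\phi_0)$ to $\La/N_k$ lifts further to $\La$.

\noindent
(ii) Charts for isomorphic families over $U$ are isomorphic.

\noindent
(iii) The map $\iota:u\mapsto(\Ad(u),\,e\mapsto eu^{-1})$ is an isomorphism $A^*\to\Aut(\si)$. For an isomorphism of charts
$\ga=(g,\phi)$ one has $\ga\iota(u)\ga^{-1}=\iota(g(u))$.

\noindent
(iv) For an affine $U'$ \'etale over $U$, the localization of $\si$ to $U'$ is a chart.
\end{lem}

\begin{proof}
(i) Let $(\ov f,\ov\phi)$ be the given lifting. Choose a lifting $(g,\psi)$ of $(f_0,\phi_0)$ to $\La$, with reduction
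$(\ov g,\ov\psi)$. By Proposition \ref{int-prop}, $\ov\psi^{-1}\ov\phi$ is given by some $u\in\Int(\ov f,\ov g)$, and
$u\equiv1$ modulo $N$. Lift $u$ to a unit $u'\in\La$ and take $f=u'^{-1}gu'$, $\phi=\psi\circ u'$.

(ii) Let $(A',E')$ be the second chart. The triples $(A'^{(n)},\I_2A'^{(n)},\id_O)$ are good. So (i) gives a homomorphism
$g:A\to A'$ inducing $\id_O$ and an isomorphism $g^*E\to E'$. Symmetrically, there is $h:A'\to A$ inducing $\id_O$.
Both $gh$ and $hg$ are invertible by Section \ref{filt-sec}, hence so is $g$.

(iii) Let $(g,\phi)$ be an automorphism. By Proposition \ref{int-prop}, applied to all $A^{(n)}$, the morphism $\phi$ is
given by a unique $v\in A$ with $vg(a)=av$ for all $a$. The image of $v$ in $O=\End(E^{ab})$ is invertible, so $v$ is a unit.
As a semilinear map, $\phi$ is $e\mapsto ev$. Thus $(g,\phi)=\iota(v^{-1})$ for a unique $v$. That $\iota$ is a homomorphism is
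clear, and the last formula follows from semilinearity.

(iv) Let $U'=\Spec O'$. An $O'$-module is good if and only if it is good over $O$, since neither $H^i$ nor $\Der$ changes.
The modules $\gr^nA\ot O'$ are good by Lemma \ref{K-lem} and flatness. Condition (L) follows from (L) for $\si$ and the mapping
property in Lemma \ref{etale-lem}.
\end{proof}

\subsection{Gluing}

By a {\it family over an algebroid thickening} we mean the following data. For each object $\si$ of a covering collection of
objects over affine schemes, stable under restriction, we have a family $E_\si$ over $\End(\si)$. For each isomorphism
$\si\to\si'$ we have a semilinear isomorphism $E_\si\to E_{\si'}$. These must be compatible with restriction and composition,
and a unit $u\in\End(\si)$ must act by $e\mapsto eu^{-1}$. For sheaves on $Z$, this is the usual notion of a right module over
the product of the algebroid with $\OO_Z$, and similarly for modules over $R$.

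We consider two situations. In the first, the site consists of the affine schemes $U$ \'etale over $M$, and we use charts for
all families inducing the given maps $U\to M$. In the second, we are given a family over a scheme $B$, the site consists of the
affine open subsets of $B$, and we use charts for the restrictions of this family.

\begin{prop}\label{glue-prop}
In either situation, suppose that charts exist locally. Then there is a canonical algebroid thickening in which every chart
$\si=(A,E)$ is a local object with $\Eend(\si)=A$, and the complexes $E$ form a family over it.
\end{prop}

\begin{proof}
By Lemma \ref{chart-lem}(iv), charts form a category fibered in groupoids. Any two charts are locally isomorphic by (ii); in the
first situation we use here that $\MM\to M$ is a gerbe. By (iii), the automorphism presheaf of $\si$ is the sheaf $A^*$.
The presheaves $\Isom(\si,\si')$ are sheaves too. Indeed, if the associated sheaf has a section over $U$, then the underlying
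families are isomorphic over $U$. So $\si\simeq\si'$ over $U$, and the presheaf is isomorphic to $A^*$ there.

Thus $\Isom(\si,\si')$ is a right $A^*$-torsor. Define $\Hhom(\si,\si')$ as the associated sheaf of right $A$-modules.
Its local sections are classes $[\ga,a]$, with $[\ga\iota(u),a]=[\ga,ua]$. For $\ga=(g,\phi):\si\to\si'$ set
$$[\ga',a']\circ[\ga,a]=[\ga'\ga,\,g^{-1}(a')a].$$
This is well defined by (iii), and it is bilinear and associative. We get a $\C$-linear prestack with $\Eend(\si)=A$, whose
isomorphisms are those of charts. The associated stack is the required algebroid. The rule $(A,E)\mapsto E$,
$(g,\phi)\mapsto\phi$ is a family over it, by the formula for $\iota$.
\end{proof}

\subsection{Existence of charts over the moduli space}

In this subsection $E^{ab}$ is a family of simple objects over $U=\Spec O$ such that $U\to M$ is \'etale.

\begin{lem}\label{comm-lem}
Every $O$-module is good, and $(O,E^{ab})$ satisfies {\rm (L)} for commutative $\La$.
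\end{lem}

\begin{proof}
The morphism $U\times B\G_m\to\MM$, $(f,L)\mapsto f^*E^{ab}\ot L$, is a base change of $U\to M$, so it is formally \'etale.
Since trivializations of line bundles lift along nilpotent ideals, this gives (L) for commutative $\La$.

It also shows that the groupoid of liftings of $E^{ab}$ to the trivial extension $O\oplus I$ has $\Der(O,I)$ as its set of
isomorphism classes and $1+I$ as its automorphism groups. Every $1$-cocycle $z$ of $\Hom^\bullet(E^{ab},E^{ab}\ot I)$ defines a
lifting with differential $d+z$, and a derivation $D$ corresponds to $z=D(d)$. By \eqref{hom-seq}, two such liftings are
isomorphic if and only if the cocycles are cohomologous. The trivial lifting has the automorphism group $1+H^0(I)$.
So $KS$ and $I\to H^0(I)$ are bijective. Finally, the fibers of the complex $K$ of Lemma \ref{K-lem} have no negative
cohomology, whence $H^{<0}(I)=0$.
\end{proof}

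\begin{prop}\label{exist-prop}
The family $E^{ab}$ has a chart.
\end{prop}

\begin{proof}
We construct the tower $(A^{(n)},E^{(n)})$ inductively, so that its $n$th term satisfies (L) for all $\La$ with $\I_{n+1}\La=0$.
For $n=1$ take $(O,E^{ab})$. Let $n\ge2$, and write $(C,E_C)$ for the term of index $n-1$ and $d$ for its differential.

\medskip

\noindent
{\bf Step 1}. {\it The universal central extension to which $E_C$ lifts.}
Central extensions of $C$ by an $O$-module $I$ are classified by $X(I)=HH^2(C,I)$, where $I$ is viewed as a symmetric bimodule.
Note that $HH^1(C,I)=\Der(O,I)$. Extend Hochschild cochains to matrices over $R\ot C$, using the product of $R$.
Then the obstruction to lifting $E_C$ is the linear map
$$\ob:X(I)\to H^2(I),\qquad [c]\mapsto[c(d,d)].$$
For a $1$-cochain $D$ with Hochschild coboundary $\delta D$ we have $(\delta D)(d,d)=dD(d)+D(d)d$, because $d^2=0$.
Hence an exact sequence $0\to I\to I'\to I''\to0$ gives a commutative diagram with exact rows
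$$\begin{CD}
\Der(O,I')@>>>\Der(O,I'')@>{\delta}>>X(I)@>>>X(I')@>>>X(I'')\\
@V{\simeq}VV@V{\simeq}VV@V{\ob}VV@V{\ob}VV@V{\ob}VV\\
H^1(I')@>>>H^1(I'')@>>>H^2(I)@>>>H^2(I')@>>>H^2(I'').
\end{CD}$$
We claim that $G(I)=\ker(\ob)$ is a left exact functor. If $x\in G(I)$ vanishes in $X(I')$, then $x=\delta D$, where $KS(D)$
comes from $H^1(I')$. So $D$ comes from $\Der(O,I')$ and $x=0$. If $x'\in G(I')$ vanishes in $X(I'')$, it comes from some
$x\in X(I)$, and $\ob(x)$ vanishes in $H^2(I')$. So $\ob(x)=\ob(\delta D)$ for some $D$, and $x-\delta D\in G(I)$ maps to $x'$.

The functor $G$ also commutes with products, as $X$ and $H^2$ do. By Watts' theorem \cite{Watts}, a covariant additive functor
from modules to abelian groups which is left exact and commutes with products is representable. So $G\simeq\Hom_O(Q,-)$.
The universal class is a central extension $\wt C\to C$ with kernel $Q$, to which $E_C$ lifts. Fix a lifting $\wt E$.

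\medskip

\noindent
{\bf Step 2}. {\it One has $Q=\I_n\wt C$.}
The inclusion $\I_n\wt C\sub Q$ holds because $\I_nC=0$. Apply the induction hypothesis to $\La=\wt C/\I_n\wt C$, the ideal
$N=\ker(\La\to O)$, $f_0=\id$ and the reduction of $\wt E$. We get $s:C\to\La$ such that the composition $C\to\La\to C$ induces
$\id_O$, and so is invertible. Hence the extension $\La\to C$ splits. Its class corresponds to the projection
$Q\to Q/\I_n\wt C$, which is therefore zero.

Put $A^{(n)}=\wt C/\I_{n+1}\wt C$ and let $E^{(n)}$ be the reduction of $\wt E$. Then $A^{(n)}/\I_nA^{(n)}=C$, as required
of a tower.

\medskip

\noindent
{\bf Step 3}. {\it Condition {\rm (L)}.}
Let $\La,N,f_0,F,\phi_0$ be as in (L), with $\I_{n+1}\La=0$, and put $I=\I_n\La$. By induction, $(f_0,\phi_0)$ lifts to
$\ov f:C\to\La/I$ and $\ov\phi:\ov f^*E_C\simeq F/I$. Then $o(\ov f^*E_C)=0$, so the class of the central extension
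$C\times_{\La/I}\La\to C$ lies in $G(I)$. By universality, $\ov f$ lifts to a homomorphism $\wt C\to\La$, which factors through
$A^{(n)}$. By Lemma \ref{step-lem}, we can correct it by a derivation so that $\ov\phi$ lifts as well.
\end{proof}

\begin{thm}\label{main-thm}
The space $M$ has a canonical \'etale algebroid thickening $\cA$ with a family $\EE$, whose local models are the charts.
They have the universal property of Theorem A(ii). If an \'etale map $B\to M$ from a scheme is induced by a family, then the
charts over open subsets of $B$ form a Zariski algebroid thickening, again with a universal family.
\end{thm}

\begin{proof}
Combine Propositions \ref{glue-prop} and \ref{exist-prop}. By Lemma \ref{comm-lem} all test triples are good, so the universal
property is given by (L) and Proposition \ref{int-prop} with $N=\I_2\La$.
\end{proof}

\begin{rem}
Toda's local thickenings are affine NC hulls of the functor of flat families. This means that they map to this functor by
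formally smooth morphisms which are bijective on commutative algebras. Such a hull is unique up to isomorphism
\cite[Sec.\ 2.4]{Toda}, and a chart is a hull by Lemma \ref{chart-lem}(i). So, up to the choice between left and right modules,
his thickenings are the local algebras of $\cA$.

Theorem A(ii) also shows that isomorphism classes of families over $\La$ extending $f_0^*E^{ab}$ correspond to conjugacy classes
of liftings of $f_0$. For an excellent family this is the property by which the local algebras and their gluing are
defined in \cite{DP}.
\end{rem}

\subsection{Passing to the Zariski topology}

If no family exists over $B$, then $\cA$ may have no objects over Zariski open sets. We cannot twist it by a $\G_m$-gerbe,
since functions are not central, but we can twist it by a gerbe banded by roots of unity.

\begin{thm}\label{zar-thm}
Let $B$ be a scheme \'etale over $M$, such that the class $\alpha\in H^2_{et}(B,\G_m)$ of $\MM$ is torsion. Then $B$ has an
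algebroid thickening whose algebras are \'etale locally isomorphic to those of $\cA$. It is NC-smooth if $\cA|_B$ is.
\end{thm}

The assumption holds for smooth $B$ by \cite[Prop.\ 1.4]{Gro}. It holds for modules and for sheaves because the tautological
twisted family (respectively, the direct image of its twist by a high power of $\OO_Z(1)$) is an $\alpha$-twisted vector bundle
of positive rank.

\begin{proof}
For an algebroid thickening, we denote by the superscript $(n)$ the stack associated with its quotient by $\I_{n+1}$.
The functor $(A,E)\mapsto E^{ab}$ identifies the gerbe of isomorphisms of $\cA^{(1)}$ with $\MM$, inverting the band.
By the Kummer sequence, $\alpha$ comes from a $\mu_r$-gerbe for some $r$. Let $\cA'$ be the tensor product of $\cA|_B$ with the
$\C$-algebroid defined by this gerbe and $\mu_r\sub\C^*$. Then $\cA'$ is locally equivalent to $\cA$, and the $\G_m$-gerbe of
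$\cA'^{(1)}$ is trivial. So $\cA'^{(1)}$ has a global object.

Inner automorphisms act trivially on $\gr^n$, so the sheaves $\gr^n\Eend(\si)$ glue to a coherent sheaf $\gr^n$ on $B$.
The liftings of an object of $\cA'^{(n-1)}$ to $\cA'^{(n)}$ form a gerbe banded by $\gr^n$, and the liftings of an isomorphism
form a $\gr^n$-torsor. Over an affine open subset both are trivial. Now consider the Zariski stack
$V\mapsto\varprojlim_n\cA'^{(n)}(V)$. By the above, it has objects over every affine $V$. Any two objects are Zariski locally
isomorphic in $\cA'^{(1)}$ by Hilbert's Theorem 90, and such isomorphisms lift. So this stack is an algebroid.

For an object $(\si_n)$ over an affine $V$, the sheaf $\Eend(\si_n)$ is filtered by ideals with the coherent quotients $\gr^k$,
$k\le n$. The $\OO$-algebra $\gr$ is generated by the commutators of functions on $V$, as can be checked \'etale locally.
Hence the induced filtration of $\End(\si_n)$ is its filtration $\I_k$. By Lemma \ref{etale-lem}, the sheaf attached to the
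algebra $\End(\si_n)$ maps to $\Eend(\si_n)$, bijectively on $\gr$. Thus the endomorphism sheaves are NC-thickenings.
The last assertion holds because NC-smoothness is \'etale local.
\end{proof}

\section{NC-smoothness}\label{smooth-sec}

\subsection{Families with an unobstructed member}

In the next theorem the members of the family need not all be simple, and $B$ need not be \'etale over $M$.

\begin{thm}\label{smooth-thm}
Suppose that a family over a smooth connected variety $B$ satisfies $\HH^{<0}=0$, {\rm (a)}, {\rm (b)}, {\rm (c1)} and {\rm (c2)}.
Then over every affine open subset it has a chart whose algebra is NC-smooth. Consequently, $B$ has an NC-smooth algebroid
thickening to which the family extends.
\end{thm}

\begin{proof}
Let $U=\Spec O$ be a nonempty affine open subset, $E^{ab}$ the family over it, and $P$ an NC-smooth thickening of $O$.
By Lemma \ref{K-lem} and our assumptions, projective $O$-modules are good; in particular, all $\gr^nP$ are.
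If $E^{ab}$ extends to a family $E$ over $P$, then $(P,E)$ is a chart. Indeed, given a good triple, we can lift a homomorphism
from $P$ along each central extension $\La/N_{k+1}\to\La/N_k$ and then apply Lemma \ref{step-lem}.

Suppose that $E^{(n-1)}$ has been constructed over $P^{(n-1)}$, and put $I=\gr^nP$. The obstruction $o$ to lifting it lies in
$H^2(I)=H^2(O)\ot I$, which is torsion free by (c1). So it suffices to show that $o$ is torsion.

First let $U$ contain a point $b$, with maximal ideal $\fm$, whose member $E_b$ is NC-unobstructed.
For $k\ge1$ take the quotient $S$ of $P^{(n)}$ given by Lemma \ref{AR-lem}. The image of $o$ in $H^2(I/\fm^kI)$ is the
obstruction to lifting a deformation of $E_b$ from $S/\I_nS$ to $S$, so it is zero. By Lemma \ref{K-lem} and the Artin--Rees
lemma, $\varprojlim_kH^2(I/\fm^kI)$ is the $\fm$-adic completion of the finitely generated module $H^2(I)$.
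Hence $o$ is annihilated by an element of $1+\fm$.

Now let $U$ be arbitrary. Since $B$ is irreducible, the first case gives a nonempty affine open $V\sub U$ with a chart $(P',E')$,
where $P'$ is NC-smooth. By (L), the restriction of $E^{(n-1)}$ to $V$ is isomorphic to $f^*E'$ for some $f:P'\to P^{(n-1)}(V)$.
This $f$ lifts to $P^{(n)}(V)$, so $o|_V=0$ and $o$ is torsion.

The last assertion follows from Proposition \ref{glue-prop}.
\end{proof}

\begin{thm}\label{crit-thm}
For a nonempty connected open subspace $M^0\sub M$, the following are equivalent.
\begin{enumerate}
\item $\cA$ is NC-smooth over $M^0$.
\item Every object in $M^0(\C)$ is NC-unobstructed.
\item $M^0$ is smooth and some object in $M^0(\C)$ is NC-unobstructed.
\end{enumerate}
\end{thm}

\begin{proof}
By (L), every deformation over a finite-dimensional local algebra is pulled back from a chart. A surjection of such algebras is a
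composition of central extensions, so (1) implies (2). Restricting to commutative algebras, we see that (2) implies (3).

Assume (3). Let $U=\Spec O$ be connected and \'etale over $M^0$, with a family inducing the map $U\to M^0$.
For $0\ne t\in O$ the map $\Der(O,O)\to\Der(O,O/t)$ is surjective, as $O$ is smooth. By Lemma \ref{comm-lem}, so is
$H^1(O)\to H^1(O/t)$, and hence $t$ acts injectively on $H^2(O)$. Thus all the assumptions of Theorem \ref{smooth-thm} hold over
$U$, except possibly (c2). If one member over $U$ is NC-unobstructed, then $U$ has an NC-smooth chart. In this case $\cA$ is
NC-smooth over $U$ by Lemma \ref{chart-lem}(ii), and all members over $U$ are NC-unobstructed. The images of the schemes $U$
form an open covering of the connected space $M^0$, so this happens for every $U$.
\end{proof}

\subsection{An obstruction to NC-smooth algebroid thickenings}

With $\beta=0$, the equation below is Kapranov's anti-associativity condition \cite[Thm.\ (4.5.3)]{Kap}.

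\begin{lem}\label{obs-lem}
Let $X$ be a smooth variety of dimension $\ge2$ with tangent bundle $T$. If $X$ has an NC-smooth algebroid thickening, then there
are classes $m\in H^1(X,\Hhom(T^{\ot2},T))$ and $\beta\in H^2(X,\Hhom(T^{\ot2},\OO))$ such that the symmetric part of $m$ is a
nonzero multiple of the Atiyah class of $T$, and
\begin{equation}\label{assoc-eq}
m(m(a,b),c)+m(a,m(b,c))=\beta(a,b)c-\beta(b,c)a
\end{equation}
in $H^2(X,\Hhom(T^{\ot3},T))$, where $a,b,c$ label the three arguments.
\end{lem}

\begin{proof}
Isomorphisms between local objects induce the identity on the abelianizations, since an automorphism of the sheaf of
$\C$-algebras $\OO_X$ preserves the values of functions. So the abelianized algebroid defines an $\OO^*$-gerbe.
It has a global object $\tau$, because $H^2_{Zar}(X,\OO^*)=0$ for smooth $X$. Choose an affine covering $(U_i)$ and objects
$\si_i$ lifting $\tau|_{U_i}$, and put $A_i=\Eend(\si_i)$. As coherent sheaves on $U_{ij}$ have no $H^1$, the identity of $\tau$
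lifts, step by step, to isomorphisms $\si_j\to\si_i$. We obtain isomorphisms $g_{ij}:A_j\to A_i$ with
$$g_{ij}g_{jk}=\Ad(u_{ijk})g_{ik},\qquad u_{ijk}\in1+\I_2A_i.$$

For an NC-smooth algebra $A$ with $A^{ab}=O$, let $J$ be the kernel of the multiplication $O\ot_\C A\to O$. Then
$J/J^2=\Om:=\Om^1_O$. Let $W$ be the tensor algebra of $\Om$ over $O$, modulo tensors of degree $\ge4$. An $O$-linear splitting of
$J/J^4\to\Om$ induces a surjection $W\to(O\ot A)/J^4$. It is bijective. Indeed, the homomorphism $A\to O\oplus\Om$,
$a\mapsto a+da$, lifts to $W$ by NC-smoothness. This gives a map $(O\ot A)/J^4\to W$, and the resulting endomorphism of $W$ is
the identity on the associated graded algebra.

Choose such splittings over all $U_i$. Then $g_{ij}$ induces an $\OO$-algebra automorphism of $W$ over $U_{ij}$, which sends
$\xi\in\Om$ to $\xi+m_{ij}(\xi)+n_{ij}(\xi)$, with $m_{ij}(\xi)\in\Om^{\ot2}$ and $n_{ij}(\xi)\in\Om^{\ot3}$. Commutators lie in
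$J^2$, so $1\ot u_{ijk}=1+\beta_{ijk}+\ldots$ with $\beta_{ijk}\in\Om^{\ot2}$. Comparing terms of degrees two and three, we get
$m_{ij}+m_{jk}=m_{ik}$ and
$$(m_{ij}\ot1+1\ot m_{ij})m_{jk}(\xi)+(n_{ij}+n_{jk}-n_{ik})(\xi)=\beta_{ijk}\ot\xi-\xi\ot\beta_{ijk}.$$
The left side is a $2$-cocycle. The right side determines $\beta_{ijk}$ since $\dim X\ge2$, so $(\beta_{ijk})$ is a cocycle too.
Dualizing gives \eqref{assoc-eq}, after changing the sign of $\beta$ if necessary.

The image of $(m_{ij})$ in $\Hhom(\Om,S^2\Om)$ represents the extension $0\to S^2\Om\to J_0/J_0^3\to\Om\to0$, where $J_0$ is the
ideal of the diagonal in $X\times X$. Up to a nonzero factor, its class is the Atiyah class (see \cite[Sec.\ 2]{Kap2}).
\end{proof}

\subsection{Quadrics}

\begin{thm}\label{quadric-thm}
A smooth quadric $X\sub\PP^{n+1}$ with $n\ge5$ has no NC-smooth algebroid thickening.
\end{thm}

\begin{proof}
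Suppose that $m$ and $\beta$ are as in Lemma \ref{obs-lem}. Write $X=G/(SO(2)\times SO(n))$, where $G=SO(n+2)$ is the compact
group. The tangent space at the base point is the standard representation $V=\C^n$ of $SO(n)$, on which $SO(2)$ acts with
weight one. Let $e_1,\ldots,e_n$ be an orthonormal basis for the invariant bilinear form $(\,,\,)$ on $V$.

\medskip

\noindent
{\bf Step 1}. {\it The class $m$ is $G$-invariant.}
This is clear for its symmetric part. The alternating part lies in $H^1(X,\Om^2_X\ot T)$. The bundle $\Om^2_X\ot T$ is the sum of
$\Om^1_X$ and of irreducible homogeneous bundles with highest weights $(-1;\lambda)$, where $\lambda=(2,1,0,\ldots)$ or $\lambda$
is a highest weight of $\bigwedge^3V$. In all these cases $\lambda_2=1$, because $n\ge5$. The half-sum of the positive roots of
$G$ is $(\frac n2,\frac n2-1,\frac n2-2,\ldots)$. Adding it to $(-1;\lambda)$ gives a vector whose first and third coordinates
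coincide. By Bott's theorem \cite{Bott}, these bundles have no cohomology. So $H^1(X,\Om^2_X\ot T)=H^1(X,\Om^1_X)=\C$, and $G$ acts
trivially on it. Averaging \eqref{assoc-eq}, we may assume that $\beta$ is invariant as well.

\medskip

\noindent
{\bf Step 2}. {\it The form of $m$.}
Invariant cohomology is computed by invariant Dolbeault forms. By considering the weights of $SO(2)$, we see that invariant
$(0,q)$-forms with values in $\Hhom(T^{\ot p},T)$ exist only for $q=p-1$. Hence invariant classes have unique invariant
representatives, and \eqref{assoc-eq} holds for the forms at the base point. Identify the antiholomorphic tangent space with $V$
as an $SO(n)$-module, and let $m_w$ be the value of $m$ on its vector $w$. For $n\ge5$ the $SO(n)$-invariants in $V^{\ot4}$ are
spanned by the three pairings, so
$$m_w(a,b)=r(a,b)w+s(a,w)b+t(b,w)a$$
for some $r,s,t\in\C$. The Atiyah class is represented by the curvature of the invariant connection, which takes values in
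$\C\cdot\id\oplus\mathfrak{so}(V)$. So the operator
$$b\mapsto m_{e_2}(e_1,b)+m_{e_2}(b,e_1)=2r(e_1,b)e_2+(s+t)(e_2,b)e_1$$
lies in this Lie algebra, which forces $s+t=-2r$. The Atiyah class is nonzero since $c_1(X)\ne0$. Hence $r\ne0$.

\medskip

\noindent
{\bf Step 3}. {\it The contradiction.}
Take $a=b=e_1$ and $c=e_2$. Up to a nonzero factor, the value of the left side of \eqref{assoc-eq} on $w\wedge w'$ is
$\Phi(w,w')-\Phi(w',w)$, where
$$\Phi(w,w')=m_w(m_{w'}(e_1,e_1),e_2)+m_w(e_1,m_{w'}(e_1,e_2)).$$
We have
\begin{align*}
\Phi(e_3,e_2)&=m_{e_3}(re_2,e_2)+m_{e_3}(e_1,te_1)=(r^2+rt)e_3,\\
\Phi(e_2,e_3)&=m_{e_2}(re_3,e_2)=rt\,e_3.
\end{align*}
The difference is $r^2e_3\ne0$, whereas the right side of \eqref{assoc-eq} lies in the span of $e_1$ and $e_2$.
\end{proof}

It remains to construct the two families. We use the familiar realization of projective varieties by thin representations of
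Beilinson quivers (cf.\ \cite{Hille}), and then pass to vector bundles by a theorem of Orlov.

\begin{prop}\label{families-prop}
The quadric $X$ is the base of two families of simple vector bundles on smooth projective varieties, both satisfying {\rm (a)},
{\rm (b)} and $\HH^{\ge3}=0$. For the first, $\HH^2$ is locally free and the Kodaira--Spencer map is bijective at every point.
For the second, a general member $F$ has $\Ext^2(F,F)=0$.
\end{prop}

\begin{proof}
Let $X$ be given by $x_0x_{n+1}=x_1^2+\ldots+x_n^2$, and embed it diagonally in $Y=\PP^{n+1}\times\PP^{n+1}$.
Consider the quiver with three vertices, arrows $a_0,\ldots,a_{n+1}$ from the first to the second, and arrows
$b_0,\ldots,b_{n+1}$ from the second to the third. Put $q=b_0a_{n+1}-\sum_{i=1}^nb_ia_i$. Let $R$ be the quotient of the path
algebra by one of the spaces of relations
$$L_1=\langle q,\ b_ia_j-b_ja_i\ (0\le i<j\le n+1)\rangle,\qquad L_2=\langle q,\ b_0a_j-b_ja_0\ (1\le j\le n+1)\rangle,$$
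which we denote by $L$. The line bundles $\OO,\OO(1),\OO(2)$ with $a_i=b_i=x_i$ form a family of $R$-modules over $X$, with scalar
endomorphisms. The minimal bimodule resolution of $R$ has three terms, corresponding to vertices, arrows and relations.
So the self-Ext groups of the family and of its members are computed by the complex
$$\OO_X^{3}\to\OO_X(1)^{2n+4}\to L^*\ot\OO_X(2).$$
By the Euler sequences, the first map has kernel $\OO_X$ and cokernel $T_Y|_X$. The second induces the Jacobian map
$j:T_Y|_X\to L^*\ot\OO_X(2)$ of the equations $L$, and the Kodaira--Spencer map is the inclusion $T_X\sub\ker(j)$.

The equations $L_1$ define the subscheme $X\sub Y$. So in the first case $j$ has constant rank and kernel $T_X$.
The $n+2$ equations $L_2$ cut out $X$ transversally on the open set $a_0b_0\ne0$. So in the second case $j$ is surjective where
$x_0\ne0$. Moreover, $\ker(j)/T_X$ is then a torsion subsheaf of the normal bundle, so it is zero. Thus both families of modules
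have the asserted properties.

By \cite[Thm.\ 2.6]{Orlov}, for the algebra $R$ of a directed quiver with relations there are a smooth projective variety $Z$ and
an exact functor $u$ from finite-dimensional $R$-modules to vector bundles on $Z$, whose derived functor is fully faithful.
We have $u=-\ot_Ru(R)$, where $u(R)$ is flat over $R$ and $\mathbf{R}\Hom(u(R),u(R))=R$. Hence $u$ extends to families, and the
extension is fully faithful on perfect complexes over $R\ot O$ for every commutative $O$. Our families are filtered by tensor
products of $R$-modules with line bundles on $X$, so they are perfect and go to vector bundles on $X\times Z$.
The Ext groups of the members, the sheaves $\HH^i$ and the Kodaira--Spencer maps are preserved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bott} R.~Bott, {\it Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.
\bibitem{Cor} G.~Corti\~nas, {\it De Rham and infinitesimal cohomology in Kapranov's model for noncommutative algebraic geometry}, Compositio Math. 136 (2003), 171--208.
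\bibitem{DP} B.~Dyer, A.~Polishchuk, {\it NC-smooth algebroid thickenings for families of vector bundles and quiver representations}, Compositio Math. 155 (2019); numbering as in arXiv:1710.00243.
\bibitem{Gro} A.~Grothendieck, {\it Le groupe de Brauer II}, in {\it Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.
\bibitem{Hille} L.~Hille, {\it Tilting line bundles and moduli of thin sincere representations of quivers}, An. \c Stiin\c t. Univ. Ovidius Constan\c ta Ser. Mat. 4 (1996), 76--82.
\bibitem{Kap} M.~Kapranov, {\it Noncommutative geometry based on commutator expansions}, J. Reine Angew. Math. 505 (1998), 73--118.
\bibitem{Kap2} M.~Kapranov, {\it Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.
\bibitem{KS} M.~Kashiwara, P.~Schapira, {\it Deformation quantization modules}, Ast\'erisque 345 (2012).
\bibitem{Kont} M.~Kontsevich, {\it Deformation quantization of algebraic varieties}, Lett. Math. Phys. 56 (2001), 271--294.
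\bibitem{Lieb} M.~Lieblich, {\it Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006), 175--206.
\bibitem{MR} J.~C.~McConnell, J.~C.~Robson, {\it Noncommutative Noetherian rings}, Grad. Stud. Math. 30, AMS, 2001.
\bibitem{Orlov} D.~Orlov, {\it Geometric realizations of quiver algebras}, Proc. Steklov Inst. Math. 290 (2015), 70--83; arXiv:1503.03174.
\bibitem{PT} A.~Polishchuk, J.~Tu, {\it DG-resolutions of NC-smooth thickenings and NC-Fourier-Mukai transforms}, Math. Ann. 360 (2014), 79--156.
\bibitem{Prid} J.~P.~Pridham, {\it Non-commutative derived moduli prestacks}, arXiv:2008.11684.
\bibitem{Toda} Y.~Toda, {\it Non-commutative thickening of moduli spaces of stable sheaves}, Compositio Math. 153 (2017), 1153--1195.
\bibitem{Watts} C.~E.~Watts, {\it Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. 11 (1960), 5--8.
\end{thebibliography}

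\end{document}
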